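\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}

\begin{document}

\title{High order models of nonlinear waves in a liquid with gas bubbles: corrected equations, error estimates and obstacles to integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study long weakly nonlinear waves in a bubbly liquid with viscosity, surface tension, weak liquid compressibility and full heat conduction inside the bubbles. The known extended Burgers and Burgers--Korteweg--de Vries equations for this medium are shown not to be accurate to second order, and equations which have this accuracy are derived. For an arbitrary smooth periodic signal we prove that the mixture equations have a solution which the new equations approximate with error $O(\e^2)$. Linear correctors reduce the error to $O(\e^N)$ for any $N$. Both estimates are uniform in the distance from the source. In the presence of dissipation no local equation exists at third order. We find the corrected linearizability condition for the extended Burgers equation and show that it cannot hold without heat transfer. Without dissipation we obtain the third order equation, which is asymptotically integrable for exactly one bubble radius.
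\end{abstract}

\textit{Keywords:} Nonlinear waves; bubbly liquid; Burgers--Korteweg--de Vries equation; error estimates; asymptotic integrability.

\section{Introduction}

Long pressure waves in a bubbly liquid obey, at leading order, the Burgers, the Korteweg--de Vries (KdV) or the Burgers--KdV equation \cite{W68,W72}. Leading order equations have since been obtained for many refinements of the mixture model \cite{KS10,Kan,TC}. Kudryashov and Sinelshchikov \cite{KS13,KS} went one order further. In \cite{KS} they proposed extended Burgers and Burgers--KdV equations which include viscosity, surface tension, liquid compressibility and nearly isothermal heat transfer. They also found a condition for the first equation to be linearizable and listed bubble radii which satisfy it. Their derivation is formal.

Rigorous results are known for related problems. Time periodic solutions of a wave equation coupled to bubble oscillations were constructed in \cite{NR}. Leading order models of nonlinear acoustics were justified in \cite{DKR}, and corrections to the KdV approximation of a Boussinesq equation in \cite{WW}. The asymptotic linearization of a scalar acoustic equation was analyzed in \cite{FL}. We know of no error estimate for a high order model of a bubbly liquid.

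The purpose of this work is to obtain high order models whose accuracy can be proved. This requires changing the equations of \cite{KS}, since they omit terms as large as the corrections they retain. We also replace the nearly isothermal law by the heat equation in the bubble. Our main result, Theorem~\ref{th1}, justifies the expansion to every order on the whole half-line, with no restriction on the scaled amplitude of the signal.

We then examine the integrability of the new equations. Here we use the known obstacles of Kraenkel, Pereira and de Rey Neto \cite{KPR} and of Hiraoka and Kodama \cite{HK}. The closest earlier calculation in the dispersive case is that of \cite{GPR} for the Fermi--Pasta--Ulam--Tsingou chain.

The work has the following structure. Section 2 contains the basic system and the second order equation. The error estimates are proved in Section 3. Sections 4 and 5 treat integrability when dissipation and dispersion, respectively, dominate. Section 6 summarizes the results.

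\section{Basic system and the second order equation for long waves}

We use the homogeneous model of the mixture:
\begin{equation}\label{sys}
\begin{gathered}
\rho_\tau+(\rho\tilde u)_\xi=0,\qquad \rho(\tilde u_\tau+\tilde u\tilde u_\xi)+P_\xi=0,\qquad \rho_0/\rho=1-\phi+\phi V,\\
P=P_g-\frac{2\sigma}{R}-\frac{4\eta\dot R}{R}-\rho_l\Big(R\ddot R+\frac32\dot R^2\Big)+\frac{\rho_l}{c_l}\big(R^2\dddot R+6R\dot R\ddot R+2\dot R^3\big).
\end{gathered}
\end{equation}
Here $\rho,\tilde u,P$ are the density, velocity and pressure of the mixture, $R$ is the bubble radius, $V=(R/R_0)^3$, $P_g$ is the gas pressure and $\phi$ is the equilibrium gas content. The index $0$ marks equilibrium values. The liquid has density $\rho_l$, viscosity $\eta$, surface tension $\sigma$ and sound speed $c_l$. A dot is the derivative along a particle path. The last equation is the weakly compressible bubble equation of \cite{PL}.

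Let $P_\infty\ge0$ be the equilibrium pressure of the mixture and let $\omega$ be the frequency of the wave. Put
\[
P_*=P_{g,0}-\frac{2\sigma}{3R_0},\qquad s=\frac{2\sigma}{9R_0P_*},\qquad c_0^2=\frac{P_*}{\rho_0\phi}.
\]
Then $P_{g,0}=(1+3s)P_*$ and $P_\infty=(1-6s)P_*$, so $0\le s\le1/6$. We use the time $t=\omega\tau$ and the mass coordinate $y$, measured in units of $\rho_0c_0/\omega$. We set $V=1-\e q$, $P=P_\infty+\e P_*p$, $\tilde u=\e\phi c_0u$ and
\[
\e m_v=\frac{4\eta\omega}{3P_*},\qquad \e d=\frac{\omega R_0^2}{\chi},\qquad \e c=\frac{\omega R_0}{c_l},\qquad \e^\ell b=\frac{\rho_l\omega^2R_0^2}{3P_*},
\]
where $\chi$ is the thermal diffusivity of the gas. The numbers $s,m_v,d,c,b$ are fixed as $\e\to0$. The value $\ell=2$ gives the dissipative regime of \cite{KS} and $\ell=1$ gives the dispersive regime. System \eqref{sys} becomes, without approximation, $q_t+u_y=0$, $u_t+p_y=0$. Thus
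\begin{gather}
q_{tt}=p_{yy},\label{wave}\\
\begin{split}
p={}&\frac{1+3s}{\e}\Big(\frac{1+\Theta}{V}-1\Big)-\frac{9s}{\e}\big(V^{-1/3}-1\big)+\e m_v\frac{q_t}{V}\\
&+\e^\ell b\Big(V^{-1/3}q_{tt}+\frac\e6V^{-4/3}q_t^2-\e c\,q_{ttt}\Big),
\end{split}\label{state}
\end{gather}
where $\Pi=P_g/P_{g,0}=(1+\Theta)/V$.

To determine $\Theta$ we take a perfect gas with uniform pressure and a bubble wall at constant temperature \cite{P91}. Label gas particles by points of the unit ball $B$, so that a particle with radial label $\zeta$ encloses the fraction $\zeta^3$ of the gas mass. Let $T$ be the relative temperature and $\overline T(\zeta)=3\int_0^1T(\nu\zeta)\nu^2d\nu$. The particle lies at the radius $R_0\zeta(\overline T/\Pi)^{1/3}$. Hence $1+\Theta=\langle T\rangle_B$, the mean over $B$, and the energy equation reads
\begin{equation}\label{heat}
\e d\Big(T_t-gT\frac{\Pi_t}{\Pi}\Big)=\operatorname{div}\Big(\Pi^{-1/3}\,\overline T^{4/3}\,\frac{\varkappa(T)}{T}\nabla T\Big),\qquad T|_{\partial B}=1 .
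\end{equation}
Here $g=(\gamma_g-1)/\gamma_g\in(0,1)$, where $\gamma_g$ is the ratio of specific heats. The relative conductivity $\varkappa$ is analytic near $1$ and $\varkappa(1)=1$.

We consider functions which are $2\pi$-periodic in $t$. The norm of the periodic Sobolev space $H^k$ is $\|\cdot\|_k$, the mean over a period is $\langle\cdot\rangle$, and a prime denotes the Fr\'echet derivative. Let
\begin{equation}\label{par}
\begin{gathered}
a=1+s,\qquad a_3=1+\tfrac{13}{9}s,\qquad a_4=1+\tfrac{46}{27}s,\\
m_T=\frac{(1+3s)gd}{15},\qquad m=m_v+m_T,\qquad m_1=m_v+\tfrac73m_T,\\
b_T=-\frac{(1+3s)g(10-7g)d^2}{1575},\qquad (b_1,b_2)=\begin{cases}(b,\ b_T),&\ell=1,\\ (0,\ b+b_T),&\ell=2.\end{cases}
\end{gathered}
\end{equation}
The following lemma is proved in Appendix A.

\begin{lemma}\label{l1}
Let $k\ge1$, let $q$ lie in a fixed ball of $H^{k+3}$ and let $\e$ be small. Then \eqref{heat} has a unique periodic solution near $T=1$, and \eqref{state} takes the form $p=Zq+\e\N(q)$ with the following properties.

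(a) $Z$ is a Fourier multiplier with $Z_0=1$, $|Z_n|\le C(1+|n|^3)$ and
\[
|\operatorname{Im}Z_n|\ge\e m_v|n|+\e^{\ell+1}bc|n|^3 .
\]
For fixed $n$ we have $Z_n=1+\e(imn-b_1n^2)+O(\e^2)$.

(b) The map $\N:H^{k+3}\to H^k$ has a second derivative bounded uniformly in $\e$, and
\[
\|\N'(q)z-2aqz\|_k\le C\big(\e\|z\|_{k+1}+\e^\ell\|z\|_{k+2}\big).
\]

(c) There are differential polynomials $F_j$ such that, for every $J$ and some $k'$, we have $p=q+\sum_{j=1}^J\e^jF_j[q]+O(\e^{J+1}\|q\|_{k'})$ in $H^k$, on bounded sets of $H^{k'}$. The first two are
\begin{equation}\label{F}
\begin{gathered}
F_1=aq^2+mq_t+b_1q_{tt},\\
F_2=a_3q^3+m_1qq_t+b_2q_{tt}+b_1\big(\tfrac13qq_{tt}+\tfrac16q_t^2-cq_{ttt}\big).
\end{gathered}
\end{equation}
\end{lemma}

Inverting the series in (c) we get $q=p+\sum\e^jG_j[p]$, where $G_1=-F_1$ and $G_2=F_1'F_1-F_2$. In the variables $x=t-y$, $Y=\e y$ equation \eqref{wave} becomes
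\begin{equation}\label{slow}
2p_{xY}=\e p_{YY}-\partial_x^2\big(G_1[p]+\e G_2[p]+\dots\big).
\end{equation}
An evolution equation $p_Y=K_1+\e K_2+\dots$, where the $K_n$ are differential polynomials without constant terms, is compatible with \eqref{slow} exactly when
\begin{equation}\label{rec}
2\partial_xK_n=\sum_{i+j=n}K_i'K_j-\partial_x^2G_n .
\end{equation}
Therefore $K_1=\frac12\partial_xF_1$ and $K_2=\frac18F_1'\partial_xF_1+\frac12\partial_x(F_2-F_1'F_1)$. Using \eqref{F} we find
\begin{align}
K_1={}&app_x+\frac m2p_{xx}+\frac{b_1}2p_{3x},\nonumber\\
K_2={}&\frac{3a_3-5a^2}{2}p^2p_x+\frac{m_1-3am}{2}pp_{xx}+\frac{2m_1-7am}{4}p_x^2+\frac{4b_2-3m^2}{8}p_{3x}\label{K}\\
&+b_1\Big(\frac{1-9a}{6}pp_{3x}+\frac{4-39a}{12}p_xp_{xx}-\frac{2c+3m}{4}p_{4x}-\frac{3b_1}{8}p_{5x}\Big).\nonumber
\end{align}
Integration of \eqref{slow} in $x$ leaves a function of $Y$ free. It is zero for a pulse entering a medium at rest. For a periodic wave which decays as $y\to\infty$, equation \eqref{wave} gives $\langle p\rangle=0$. Since $\langle K_2\rangle=-\frac{am}4\langle p_x^2\rangle$, the second order equation for periodic waves is
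\begin{equation}\label{main}
p_Y=K_1[p]+\e\Big(K_2[p]+\frac{am}{4}\langle p_x^2\rangle\Big).
\end{equation}
It extends the Burgers equation at $\ell=2$ and the Burgers--KdV equation at $\ell=1$. With dissipation, the local description stops at this order.

\begin{proposition}\label{pr}
If $m>0$, no differential polynomial $K_3$ satisfies \eqref{rec}.
\end{proposition}

\begin{proof}
The term $K_1'K_2$ is a total derivative, so \eqref{rec} would give $\langle K_2'K_1\rangle=0$ for all periodic $p$. Differentiating $\langle K_2\rangle$ along $K_1$ we obtain $\langle K_2'K_1\rangle=-\frac{am}{4}\big(a\langle p_x^3\rangle-m\langle p_{xx}^2\rangle\big)$. This is not zero for $p=\cos x$.
\end{proof}

To compare with \cite{KS} we repeat the formal expansion for a pulse in the variables $X=y-t$, $t_1=\e t$. Let $\Phi=aq^2-mq_X+b_1q_{XX}$, and let $\tilde F_2$ be $F_2$ with $\partial_t$ replaced by $-\partial_X$. From \eqref{wave} and \eqref{F} we get
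\[
q_{t_1}=-\tfrac12\Phi_X+\e\big(\tfrac18\Phi'\Phi_X+\tfrac14(m-2b_1\partial_X)\Phi_{XX}-\tfrac12\partial_X\tilde F_2\big)+O(\e^2).
\]
Write $\rho/\rho_0=1+\e\phi w$. The scaled Eulerian coordinate is $y-\e\phi\,\partial_X^{-1}q$. Passing to it amounts to the substitution $w=q+\e\phi(q^2+q_X\partial_X^{-1}q)+O(\e^2)$, which gives
\begin{equation}\label{euler}
\begin{split}
&w_{t_1}+aww_X-\frac m2w_{XX}+\frac{b_1}2w_{3X}=\e\Big\{\frac{a^2-3a_3+3a\phi}{2}w^2w_X\\
&\quad+\Big(\frac{m_1}2-\phi m\Big)(ww_X)_X+\frac{am}4w_X^2-\frac{m^2+4b_2}{8}w_{3X}\\
&\quad-b_1\Big[\frac{1+3a-9\phi}{6}ww_{3X}+\frac{4+27a-54\phi}{12}w_Xw_{XX}+\frac{c-m}{2}w_{4X}+\frac{3b_1}8w_{5X}\Big]\Big\}.
\end{split}
\end{equation}
Equation \eqref{euler} replaces both equations of \cite{KS}. It contains the cubic coefficient $a_3$ of the state equation, which is absent there. The linear parts differ too. In the notation $\mu,\beta,\gamma$ of \cite{KS}, the linear terms of order $\e$ on the left-hand side have these coefficients:
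\[
\begin{array}{c|c|ccc}
 &\ell=2:\ w_{3X}&\ell=1:\ w_{3X}&w_{4X}&w_{5X}\\ \hline
\text{Ref.~\cite{KS}}&\beta+\mu^2&\mu^2&\gamma-3\beta\mu&2\beta^2\\
\text{Eq.~\eqref{euler}}&\beta+\mu^2/2&\mu^2/2&\gamma-2\beta\mu&3\beta^2/2
\end{array}
\]
The exact dispersion relation confirms the second row. For example, without dissipation the frequency at wave number $\nu$ is $\nu(1+2\e\beta\nu^2)^{-1/2}=\nu-\e\beta\nu^3+\frac32\e^2\beta^2\nu^5+\dots$. With viscosity alone its real part is $\nu(1-\e^2\mu^2\nu^2)^{1/2}$. The near-identity transformations of \cite{KS} preserve linear coefficients, so they cannot remove the difference. The equations of \cite{KS} thus have an error of order $\e$ even for linear waves.

These discrepancies do not come from the choice of the basic system. In \cite{KS} the viscosity is normalized differently, the term $\dot R^3$ has coefficient $1$, and \eqref{heat} is replaced by an explicit law. Lemma~\ref{l1} holds for that variant by inspection, with $b_T=(1+3s)g(5+7g)d^2/4725$, and hence so does Theorem~\ref{th1}. The dots in \eqref{sys} are written in \cite{KS} as partial derivatives. This affects only nonlinear terms proportional to $\phi$, and we account for it in Section 4.

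\section{Accuracy of the expansion at all distances from the source}

Let a source create the pressure $p(t,0)=f(t)$, where $f$ is real, smooth and $2\pi$-periodic with $\langle f\rangle=0$. Substituting $p=\sum\e^jp_j(x,Y)$ with $\langle p_j\rangle=0$ into \eqref{slow} we obtain
\begin{equation}\label{hier}
\begin{gathered}
p_{0,Y}=K_1[p_0],\qquad p_0(x,0)=f(x),\\
p_{j,Y}=K_1'[p_0]p_j+E_j,\qquad p_j(x,0)=0\qquad(j\ge1).
\end{gathered}
\end{equation}
Here $E_j$ is the sum of $\frac12\partial_x^{-1}p_{j-1,YY}$ and the $x$-derivative of a differential polynomial in $p_0,\dots,p_{j-1}$. Antiderivatives in this section have zero mean. In particular, $E_1=K_2[p_0]-\langle K_2[p_0]\rangle$.

\begin{theorem}\label{th1}
Let $\ell\in\{1,2\}$, $m_v,b,c>0$ and $d\ge0$. For every $f$ as above and all integers $k\ge2$, $N\ge1$ there are $\e_0,C>0$ such that the following holds for $0<\e<\e_0$.

(i) System \eqref{wave}--\eqref{heat} has a solution on $y\ge0$ which is periodic in $t$, satisfies $p(t,0)=f(t)$ and tends to equilibrium as $y\to\infty$. It obeys
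\[
\sup_{y\ge0}\Big\|p(\cdot,y)-\sum_{j<N}\e^jp_j(\cdot-y,\e y)\Big\|_k\le C\e^N .
\]

(ii) Equation \eqref{main} has a solution $p_{\rm ext}$ on $Y\ge0$ with $p_{\rm ext}(x,0)=f(x)$, and
\[
\sup_{y\ge0}\|p(\cdot,y)-p_{\rm ext}(\cdot-y,\e y)\|_k\le C\e^2 .
\]
\end{theorem}

The difficulty is that reflected waves return from the whole half-line, while nonlinearity is as strong as damping. Step 3 below shows that the reflections average out. The remaining losses of powers of $\e$ are absorbed by a high order approximation, as is usual in nonlinear geometric optics.

\begin{proof}
\emph{Step 1. Approximate solution.} We have $\frac{d}{dY}\|p_0\|_0^2=-m\|p_{0,x}\|_0^2$, so $\|p_0\|_{L^\infty}^2$ is integrable in $Y$. The bound $\|\partial_x^k(p_0^2)\|_0\le C\|p_0\|_{L^\infty}\|\partial_x^kp_0\|_0$ and the Young and Poincar\'e inequalities give, for every $k\ge1$,
\begin{gather*}
\tfrac{d}{dY}\|\partial_x^kp_0\|_0^2\le\big(C\|p_0\|_{L^\infty}^2-\tfrac m2\big)\|\partial_x^kp_0\|_0^2,\\
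\tfrac{d}{dY}\|\partial_x^kp_j\|_0^2\le\big(C\|p_0\|_k^2-\tfrac m2\big)\|\partial_x^kp_j\|_0^2+C\|E_j\|_k^2 .
\end{gather*}
By induction all $p_j$ exist globally, and they and all their derivatives are $O(e^{-mY/5})$. Put $J=N+28$ and
\[
p_a=\sum_{j\le J}\e^jp_j,\qquad q_a=\partial_t^{-2}\partial_y^2p_a+\Big\langle\sum_{j=1}^{J+1}\e^jG_j[p_a]\Big\rangle .
\]
This pair satisfies \eqref{wave} and the boundary condition exactly. By \eqref{hier}, $q_a=p_a+\sum_{j=1}^{J+1}\e^jG_j[p_a]+O(\e^{J+2}e^{-mY/5})$ in every $H^k$. Lemma~\ref{l1}(c) then gives
\begin{equation}\label{res}
Zq_a+\e\N(q_a)=p_a+\e r,\qquad \|r\|_k\le C\e^{J+1}e^{-mY/5}.
\end{equation}

\emph{Step 2. The linear problem.} Let $\HH$ be the space of $H^k$-valued square integrable functions of $Y>0$. The shift from $t$ to $x$ preserves its norm. For $h\in\HH$ consider square integrable solutions of
\begin{equation}\label{lin}
\pi_{yy}=z_{tt},\qquad \pi=Zz+\e h,\qquad \pi|_{y=0}=0 .
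\end{equation}
The zero Fourier mode is $\pi_0=0$, $z_0=-\e h_0$. For $n\ne0$ the number $Z_n$ is not real, so there is $\varrho$ with $\varrho^2=-n^2/Z_n$ and $\operatorname{Re}\varrho>0$. The unique solution is
\begin{equation}\label{green}
\pi_n=\frac{\e\varrho}{2}\int_0^\infty\big(e^{-\varrho|y-y'|}-e^{-\varrho(y+y')}\big)h_n(y')\,dy',\qquad z_n=\frac{\pi_n-\e h_n}{Z_n}.
\end{equation}
We write $z=Sh$. Under the sine transform in $y$, with dual variable $\nu$, the operator $S$ multiplies the $n$th mode by $-\e/(Z_n-n^2/\nu^2)$. Its norm on this mode is therefore at most
\begin{equation}\label{Sn}
\frac{\e}{|\operatorname{Im}Z_n|}\le\frac{1}{m_v|n|+\e^\ell bc|n|^3}.
\end{equation}
Let $\A$ be multiplication by $2ap_0$. The right-hand side of \eqref{Sn} times $\e|n|+\e^\ell n^2$ is $O(\e^{1/2})$ uniformly in $n$. Since $q_a-p_0=O(\e)$, Lemma~\ref{l1}(b) yields
\begin{equation}\label{pert}
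\|\N'(q_a)S-\A S\|_{\HH\to\HH}\le C\e^{1/2}.
\end{equation}

\emph{Step 3. Uniform invertibility.} We show that $\mathcal L=I-\N'(q_a)S$ has an inverse on $\HH$ bounded uniformly in $\e$. For fixed $n\neq0$, Lemma~\ref{l1}(a) gives $\varrho=in+\e\lambda_n+O(\e^2)$ with $\lambda_n=(mn^2+ib_1n^3)/2$. Pass to the variables $(x,Y)$. Let $S^\pm$ vanish on the zero mode and act on the $n$th mode by the kernels
\begin{align*}
S_n^+(Y,Y')&=\frac{in}{2}\,\mathbf 1_{Y'<Y}\,e^{-\lambda_n(Y-Y')},\\
S_n^-(Y,Y')&=\frac{in}{2}\,e^{-2inY'/\e}\Big(\mathbf 1_{Y'>Y}\,e^{2inY/\e}e^{-\lambda_n(Y'-Y)}-e^{-\lambda_n(Y+Y')}\Big).
\end{align*}
By \eqref{green} and Schur's test, $S-S^+-S^-$ has norm $O(\e)$ on each fixed mode. Each of the three operators has norm $O(1/|n|)$ on the $n$th mode, uniformly in $\e$. Hence $\|S-S^+-S^-\|\to0$ as $\e\to0$.

The operator $D=\A S^+$ does not depend on $\e$. Its restriction to finitely many modes is Hilbert--Schmidt because $p_0$ decays, so $D$ is compact. In the weaker norm $\|e^{-LY}h\|_\HH$ the operator $S^+$ is bounded by $\sup_n|n|/(mn^2+2L)$. For large $L$ the operator $D$ is a contraction in this norm. Thus $I-D$ is injective, and by the Fredholm alternative it is invertible on $\HH$.

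Next we claim that
\begin{equation}\label{avg}
\|S^-\A S^\pm\|\to0\qquad(\e\to0).
\end{equation}
By the $O(1/|n|)$ bounds it suffices to fix an output mode $n\ne0$ and an input mode $j\ne0$. The kernel is then
\[
\int_0^\infty S_n^-(Y,Y')\,\A_{n-j}(Y')\,S_j^\pm(Y',Y'')\,dY',
\]
where $\A_{n-j}$ is a Fourier coefficient of $2ap_0$. Up to factors of modulus one that depend only on $Y$ and $Y''$, each term is the integral of a fixed integrable function against $e^{-2inY'/\e}$ or $e^{-2i(n-j)Y'/\e}$. The case $n=j$ contributes nothing, because $\langle p_0\rangle=0$. So the kernel tends to zero pointwise by the Riemann--Lebesgue lemma. It is dominated by
\[
C\int_0^\infty e^{-m|Y-Y'|/2}\,e^{-mY'/5}\,e^{-m|Y'-Y''|/2}\,dY',
\]
which is square integrable in $(Y,Y'')$ by Minkowski's inequality. The Hilbert--Schmidt norm therefore tends to zero, and \eqref{avg} follows.

Put $D_\e=\A S^-$. These operators are uniformly bounded, and \eqref{avg} gives $D_\e D\to0$ and $D_\e^2\to0$ in norm. Consequently
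\[
(I+D_\e)(I-D_\e)\to I,\qquad (I+D_\e)(I-D-D_\e)\to I-D .
\]
The factors in the first product commute, so $I+D_\e$ is invertible. The second relation then shows that $I-D-D_\e$ has a uniformly bounded inverse. By \eqref{pert}, $\mathcal L$ differs from this operator by $o(1)$, so the same holds for $\mathcal L$.

\emph{Step 4. The nonlinear problem.} Let $\X^k=L^2(0,\infty;H^k)\cap C_0([0,\infty);H^k)$, in the variable $Y$. For $h\in\HH$, estimate \eqref{Sn} bounds $z$ in $L^2(H^{k+3})$ by $C\e^{-2}\|h\|_\HH$. From \eqref{lin} we have $\pi=Zz+\e h$ and, at fixed $t$, $\pi_{YY}=\e^{-2}z_{tt}$. Hence
\begin{equation}\label{pi}
\|\pi\|_{\X^k}\le C\e^{-4}\|h\|_\HH .
\end{equation}
The operator $Z^{-1}:H^k\to H^{k+3}$ has norm $O(\e^{-3})$. So $S:\X^k\to\X^{k+3}$ has norm $O(\e^{-7})$.

Let $\mathcal Lh=\psi\in\X^k$ with $h\in\HH$. For almost every $Y$,
\[
\big(I+\e\N'(q_a)Z^{-1}\big)h=\psi+\N'(q_a)Z^{-1}\pi .
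\]
The norm of $\e\N'(q_a)Z^{-1}$ in $H^k$ is at most $C\sup_n\e(1+\e|n|+\e^\ell n^2)/|Z_n|$. This tends to zero, by \eqref{Sn} and because $Z_n\to1$ for each $n$. Using \eqref{pi} and Step 3 we conclude that $\mathcal L^{-1}$ acts on $\X^k$ with norm $O(\e^{-7})$.

By \eqref{res} and \eqref{lin}, the pair $p=p_a+\pi$, $q=q_a+Sh$ is an exact solution if $h=r+\N(q_a+Sh)-\N(q_a)$. We write this as
\[
h=\mathcal L^{-1}\big(r+Q(Sh)\big),\qquad Q(z)=\N(q_a+z)-\N(q_a)-\N'(q_a)z .
\]
By Lemma~\ref{l1}(b), on the ball $\|h\|_{\X^k}\le\e^{22}$ the right-hand side has Lipschitz constant $O(\e^{-21}\e^{22})$. Its value at $h=0$ is $O(\e^{J-6})=O(\e^{N+22})$. All the operators preserve real functions. The contraction principle gives a real fixed point of norm $O(\e^{N+22})$, and \eqref{pi} proves (i). The velocity is $u=-\partial_t^{-1}p_y$.

\emph{Step 5. The second order equation.} The function $\hat p=p_0+\e p_1$ satisfies \eqref{main} up to $O(\e^2e^{-mY/5})$. Put $p_{\rm ext}=\hat p+W$, so that $\langle W\rangle=0$ and $W(x,0)=0$. As long as $\|W\|_k\le\e$, we have
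\begin{multline*}
\tfrac{d}{dY}\|\partial_x^kW\|_0^2+m\|\partial_x^{k+1}W\|_0^2\le Ce^{-mY/5}\|\partial_x^kW\|_0\|\partial_x^{k+1}W\|_0\\
+C\e\|\partial_x^{k+1}W\|_0^2+C\e^2e^{-mY/5}\|\partial_x^kW\|_0 .
\end{multline*}
Indeed, the odd linear terms in \eqref{K} contribute nothing, and the term $p_{4x}$ has the dissipative sign. The nonlinear part of $K_2[p_{\rm ext}]-K_2[\hat p]$ is bounded in $H^{k-1}$ by $C\|W\|_{k+1}$, except for $p_{\rm ext}W_{3x}$. The highest order part of the contribution of this term is
\[
-\int p_{\rm ext}\,\partial_x^{k+1}W\,\partial_x^{k+2}W\,dx=\frac12\int\partial_xp_{\rm ext}\,(\partial_x^{k+1}W)^2dx .
\]
This and the lower order parts are $O(\|W\|_{k+1}^2)$. For small $\e$ the Young and Poincar\'e inequalities now give
\[
\tfrac{d}{dY}\|\partial_x^kW\|_0^2\le Ce^{-2mY/5}\big(\|\partial_x^kW\|_0^2+\e^4\big).
\]
Thus $\|W\|_k\le C\e^2$ for all $Y$. The same bounds hold for the Fourier--Galerkin approximations of $W$, which gives a global solution by compactness. Part (i) with $N=2$ completes the proof of (ii).
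\end{proof}

The exact solution is locally unique. Take two solutions with $q\in L^2(H^{k+3})$, whose values lie in a fixed ball of $H^{k+3}$ and within a small $H^k$-distance of $p_0$. Their difference is $Sh$, where $h=\overline{\N'}Sh$ and $\overline{\N'}$ is the mean of $\N'$ on the segment between them. Lemma~\ref{l1}(b) and Step 3 give $h=0$. The admissible distance does not depend on $\e$.

\section{The case of $\ell=2$: linearizability when dissipation dominates}

For pulses, \eqref{K} and \eqref{euler} with $b_1=0$ give equations of the form
\begin{equation}\label{pb}
v_t=\alpha vv_x+\mu v_{xx}+\e\big(k_1v^2v_x+k_2vv_{xx}+k_3v_x^2+k_4v_{xxx}\big).
\end{equation}
The Cole--Hopf substitution linearizes \eqref{pb} if $k_1=3(\alpha/2\mu)^2k_4$ and $k_2=k_3=3(\alpha/2\mu)k_4$. This is the Sharma--Tasso--Olver form. As in \cite{KPR,KS}, we call \eqref{pb} asymptotically linearizable if a transformation $v\mapsto v+\e(\lambda_1v^2+\lambda_2v_x\partial_x^{-1}v)$ brings it to this form up to $O(\e^2)$. Wider classes of transformations are discussed in \cite{VZ}.

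The transformation adds $\big(-\alpha(\lambda_1+\lambda_2/2),\,-2\mu\lambda_2,\,-2\mu\lambda_1,\,0\big)$ to $(k_1,\dots,k_4)$. So $k_2$ and $k_3$ can be given any values, while
\[
\mathcal I=\frac{4\mu}{\alpha}k_1-k_2-2k_3+\frac{3\alpha}{2\mu}k_4
\]
does not change. Hence \eqref{pb} is asymptotically linearizable if and only if $\mathcal I=0$, which is the condition of \cite{KPR}.

\begin{theorem}\label{th2}
Let $\ell=2$, $b>0$ and $m>0$. The second order equation, for the pressure or for the density, is asymptotically linearizable if and only if
\begin{equation}\label{Om}
\Omega\equiv1+\frac{14}{9}s-3s^2-\frac{16a}{3}\,\frac{m_T}{m}+\frac{4a^2(b+b_T)}{m^2}=0 .
\end{equation}
Without heat transfer $(d=0)$ this never holds.
\end{theorem}

\begin{proof}
We have $\mu=m/2$, with $\alpha=a$ in \eqref{K} and $\alpha=-a$ in \eqref{euler}. Both sets of coefficients give
\[
\mathcal I=\frac{3m}{8a}\Big(8a_3-3a^2-\frac{4am_1}{m}+\frac{4a^2b_2}{m^2}\Big).
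\]
By \eqref{par} the bracket equals $\Omega$. For $0\le s\le1/6$ we have $1+\frac{14}9s-3s^2\ge a$. Thus $\Omega>a$ when $m_T=b_T=0$.
\end{proof}

The radii in Table 1 of \cite{KS} were computed without heat transfer, so they do not give linearizable waves. This remains true if the dots in \eqref{sys} are read as partial derivatives. For a right-going wave that reading replaces $\partial_t$ by $(1+\e\phi q)\partial_t$ to the order needed. It adds $\phi m$ to $m_1$ and subtracts $4a\phi$ from $\Omega$, so that $\Omega>0$ for $\phi\le1/4$.

With heat transfer, condition \eqref{Om} can be met. If viscosity and surface tension are negligible, it becomes $b/m_T^2=(120+7g)/(84g)$, that is,
\[
R_0^2=\frac{6300\,\rho_l\chi^2}{g(120+7g)P_\infty}.
\]
For air bubbles in water ($g=2/7$, $\chi=2.1\cdot10^{-5}\,\mathrm{m^2/s}$, $P_\infty=10^5$ Pa) this gives $R_0\approx28\,\mu$m.

\section{The case of $\ell=1$: third order waves when dispersion dominates}

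Let $m_v=d=c=0$. Theorem~\ref{th1} does not cover this case, and the statements of this section concern formal series, as do those of \cite{KS,HK}. Proposition~\ref{pr} does not apply either, so we can go one order further.

We measure $p,q$ in units of $1/a$ and $x,Y$ in units of $\sqrt b$. Put $\lambda=1/(3a)$, $A_3=a_3/a^2$ and $A_4=a_4/a^3$. Expanding \eqref{state} we get
\begin{equation}\label{F3}
\begin{gathered}
F_1=q^2+q_{xx},\qquad F_2=A_3q^3+\lambda\big(qq_{xx}+\tfrac12q_x^2\big),\\
F_3=A_4q^4+2\lambda^2(q^2q_{xx}+qq_x^2).
\end{gathered}
\end{equation}
Recursion \eqref{rec} is solved in Appendix B. It gives $p_Y=K_1+\e K_2+\e^2K_3$, where $2K_1=p_{3x}+2pp_x$ and
\begin{align}
2K_2={}&-\tfrac34p_{5x}+(\lambda-3)pp_{3x}+\big(2\lambda-\tfrac{13}2\big)p_xp_{xx}+(3A_3-5)p^2p_x,\label{K2}\\
2K_3={}&\tfrac58p_{7x}+\tfrac{15-6\lambda}{4}pp_{5x}+\tfrac{97-38\lambda}{8}p_xp_{4x}+\tfrac{21-9A_3-8\lambda+4\lambda^2}{2}p^2p_{3x}\nonumber\\
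&+\tfrac{159-64\lambda}{8}p_{xx}p_{3x}+\tfrac{91-39A_3-33\lambda+16\lambda^2}{2}pp_xp_{xx}\label{K3}\\
&+(15-17A_3+4A_4)p^3p_x+\tfrac{47-18A_3-18\lambda+8\lambda^2}{4}p_x^3 .\nonumber
\end{align}

We use the following result \cite[Proposition 3.1 and Lemma 5.1]{HK}. Let the left-hand side of $U_t+U_{3x}+6UU_x=0$ be perturbed by the monomials of \eqref{K2} with coefficients $\e\alpha_1,\dots,\e\alpha_4$ and by those of \eqref{K3} with coefficients $\e^2\beta_1,\dots,\e^2\beta_8$, in the order written. Kodama transformations always reduce this equation to the KdV hierarchy up to $O(\e^2)$. They do so up to $O(\e^3)$ if and only if
\begin{align*}
\Lambda\equiv{}&-560\beta_1+170\beta_2-60\beta_3-8\beta_4+24\beta_5-9\beta_6+3\beta_7+24\beta_8\\
&+\tfrac{10}3\alpha_1(240\alpha_1-67\alpha_2+6\alpha_4)+\tfrac13\alpha_2(4\alpha_2+30\alpha_3+\alpha_4)-\alpha_3(2\alpha_3+\alpha_4)=0 .
\end{align*}

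\begin{theorem}\label{th3}
Without dissipation, the third order equation is asymptotically equivalent to an equation of the KdV hierarchy if and only if
\begin{equation}\label{cubic}
300s^3-690s^2-359s+7=0 .
\end{equation}
For given $\sigma>0$ and $P_\infty>0$ this holds for exactly one radius, $R_0\approx10.5\,\sigma/P_\infty$. It fails for $\sigma=0$.
\end{theorem}

\begin{proof}
Put $p=3U$ and take $-Y/2$ as time. The coefficient of a monomial of degree $j$ in \eqref{K2}, \eqref{K3} is multiplied by $3^{j-1}$. The two lines in the definition of $\Lambda$ become
\[
\tfrac{245}2+\tfrac{333}2\lambda-360\lambda^2-\tfrac{891}2A_3+324A_4,\qquad
-\tfrac{45}2-\tfrac32\lambda+120\lambda^2+\tfrac{81}2A_3-135\lambda A_3 .
\]
Therefore
\[
\Lambda=100+165\lambda-240\lambda^2-405A_3-135\lambda A_3+324A_4 .
\]
By \eqref{par}, $3a^3\Lambda$ is the polynomial in \eqref{cubic}. It equals $7$ at $s=0$, decreases on $[0,1/6]$ and changes sign between $0.0188$ and $0.0189$. Finally, $R_0=2\sigma(1-6s)/(9sP_\infty)$ maps $0<s<1/6$ bijectively onto $0<R_0<\infty$.
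\end{proof}

Thus the second order integrability found in \cite{KS} survives the correction of the coefficients. Except at one radius, it does not extend to third order.

\section{Conclusion}

We have derived second order equations \eqref{main} and \eqref{euler} for long waves in a bubbly liquid, with full heat conduction in the bubbles. They correct the extended equations of \cite{KS}. For periodic signals we have proved that \eqref{main} has error $O(\e^2)$ and that hierarchy \eqref{hier} attains any order of accuracy, at all distances from the source and in both regimes. These estimates concern established periodic waves in a dissipative mixture. We have not studied their stability in time.

We have also found the limits of local and integrable descriptions. With dissipation there is no local equation at third order. The extended Burgers equation is asymptotically linearizable exactly under condition \eqref{Om}, which requires heat transfer. Without dissipation the third order equation is local, and it is asymptotically integrable exactly under condition \eqref{cubic}.

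\appendix

\section{The heat equation in the bubble and the proof of Lemma \ref{l1}}

The terms of \eqref{state} without $\Theta$ are explicit. Their linear symbol is $1+i\e m_vn-\e^\ell bn^2+i\e^{\ell+1}bcn^3$, and their contributions to (b) and (c) follow from Taylor's formula in the algebra $H^k$. It remains to treat the term $(1+3s)\Theta/(\e V)$.

Put $\delta=\e d$, $T=1+\vartheta$, $v=V-1$ and $v^*=\delta V_t$, and regard $v,v^*\in H^k$ as independent. Since $\delta\Pi_t/\Pi=\delta\Theta_t/(1+\Theta)-v^*/(1+v)$, equation \eqref{heat} has the form $\mathcal E(\vartheta,\delta\vartheta_t,v,v^*)=0$, where $\mathcal E$ does not depend on $\delta$. We use radial functions $\vartheta$ vanishing on $\partial B$, with the norm
\[
\|\vartheta\|_{H^k(H^2(B))}+\|\delta\vartheta_t\|_{H^k(L^2(B))}.
\]
The space $H^k(H^2(B))$ is a Banach algebra which multiplies $H^k(H^1(B))$ and $H^k(L^2(B))$. The map $T\mapsto\overline T$ is bounded on it, because $\|T(\nu\,\cdot)\|_{H^2(B)}\le\nu^{-3/2}\|T\|_{H^2(B)}$. So $\mathcal E$ is analytic near zero, with values in $H^k(L^2(B))$.

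Its linearization in $\vartheta$ at zero leads, on the $n$th mode, to
\begin{equation}\label{lh}
i\delta n(\vartheta-g\Theta)-\Delta\vartheta=\psi,\qquad \Theta=\langle\vartheta\rangle_B .
\end{equation}
This problem is uniquely solvable by the Lax--Milgram lemma. Pair it with $\vartheta$ in $L^2(B)$ and take the imaginary part. We get $(1-g)|\delta n|\,\|\vartheta\|_{L^2}\le\|\psi\|_{L^2}$, and hence also $\|\vartheta\|_{H^2}\le C\|\psi\|_{L^2}$. The inverse is thus bounded uniformly in $\delta$. The implicit function theorem gives an analytic map $\Theta(v,v^*)$ into $H^k$, whose domain and bounds do not depend on $\delta$. By uniqueness $\Theta(v,0)=0$.

The contribution to $Z_n$ is $(1+3s)\Theta$, where $\Theta$ is found from \eqref{lh} with $\psi=i\delta ng$. It is $O(\delta|n|)$. The real part of the same pairing gives $\delta ng\operatorname{Im}\Theta=\langle|\nabla\vartheta|^2\rangle_B\ge0$. This proves the bounds in (a).

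Let $\Gamma(v,v^*)$ be $\Theta/(1+v)$ minus its linear part. Since $\Gamma(v,0)=0$ and $\Gamma'(0,0)=0$, we have $\|\partial_v\Gamma\|\le C\|v^*\|_k$ and $\|\partial_{v^*}\Gamma\|\le C(\|v\|_k+\|v^*\|_k)$. The contribution to $\N$ is $(1+3s)\e^{-2}\Gamma(-\e q,-\e^2dq_t)$. Its derivative in the direction $z$ is $O(\e\|z\|_{k+1})$ and its second derivative is bounded. This proves (b).

For (c) substitute $\vartheta=\sum_{j\ge2}\e^j\vartheta_j$. Each $\vartheta_j$ solves a Dirichlet problem for the Laplacian whose right-hand side is determined by the preceding terms. By induction it is a polynomial in $\zeta^2$ whose coefficients are differential polynomials in $q$. The sum up to $j=J+1$ leaves a residual $O(\e^{J+2}\|q\|_{k'})$. By the uniform local invertibility, its error has the same order.

To find the first coefficients put $\psi_1=(1-\zeta^2)/6$. Then $-\Delta\psi_1=1$, $\langle\psi_1\rangle_B=1/15$ and $\langle\psi_1^2\rangle_B=2/315$. The part of $\vartheta$ linear in $\delta$ is $\e\delta gV^{-4/3}q_t\psi_1$. The part of order $\e\delta^2$ solves $-\Delta\vartheta=-\e\delta^2g(\psi_1-g/15)q_{tt}$, and its mean is $\langle-\psi_1\Delta\vartheta\rangle_B$. All other parts are $O(\e^4)$. Hence
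\[
\Theta=\frac{\e\delta g}{15}V^{-4/3}q_t-\frac{\e\delta^2g(10-7g)}{1575}q_{tt}+O(\e^4).
\]
Substitution into \eqref{state} gives \eqref{par}, \eqref{F} and the expansion of $Z_n$. \qed

\section{The coefficients of equations \eqref{K2} and \eqref{K3}}

For \eqref{F3} the inverse series has $G_2=F_1'F_1-F_2$ and $G_3=F_2'F_1-F_1'G_2-F_1^2-F_3$. Explicitly,
\begin{align*}
G_2={}&(2-A_3)p^3+(4-\lambda)\big(pp_{xx}+\tfrac12p_x^2\big)+p_{4x},\\
G_3={}&(5A_3-A_4-5)p^4+(6A_3+5\lambda-2\lambda^2-16)(p^2p_{xx}+pp_x^2)\\
&+(\lambda-3)(2pp_{4x}+4p_xp_{3x}+3p_{xx}^2)-p_{6x}.
\end{align*}
Formula \eqref{K2} follows from $2K_2=\frac14F_1'\partial_xF_1-\partial_xG_2$. Write it as $K_2=\kappa_1p_{5x}+\kappa_2pp_{3x}+\kappa_3p_xp_{xx}+\kappa_4p^2p_x$. Then $K_j=\partial_xH_j$ with
\[
H_1=\tfrac12(p^2+p_{xx}),\qquad H_2=\kappa_1p_{4x}+\kappa_2pp_{xx}+\tfrac12(\kappa_3-\kappa_2)p_x^2+\tfrac13\kappa_4p^3 .
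\]
By \eqref{rec}, $2K_3=H_1'K_2+H_2'K_1-\partial_xG_3$. Here
\begin{align*}
H_1'K_2+H_2'K_1={}&\kappa_1p_{7x}+(2\kappa_1+\kappa_2)pp_{5x}+\big(5\kappa_1+\tfrac12\kappa_2+\kappa_3\big)p_xp_{4x}\\
&+(2\kappa_2+\kappa_4)p^2p_{3x}+\big(10\kappa_1+\kappa_2+\tfrac32\kappa_3\big)p_{xx}p_{3x}\\
&+(3\kappa_2+2\kappa_3+3\kappa_4)pp_xp_{xx}+2\kappa_4p^3p_x+(\kappa_3+\kappa_4-\kappa_2)p_x^3 .
\end{align*}
Subtracting $\partial_xG_3$ we obtain \eqref{K3}.

\end{document}
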